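\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Q{{\mathbf{Q}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Triple sums of unit vectors]{Three steps in different directions:\\ triple sums of unit vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a set of $n$ unit vectors in $\R^3$. We show that if no plane contains more than $k$ of them, then the equation $v_1+v_2+v_3=v_4+v_5+v_6$ has at most $kn^{7/2+o(1)}$ solutions in $V$. In particular $|V+V+V|\ge n^{5/2-o(1)}$ when $k=n^{o(1)}$, as conjectured by Herdade and Vu. The vectors need not be rational or separated.

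With no assumption on $V$, we prove that $|V+V+V|\ge n^{2+1/62-o(1)}$, and that the equation has $O(n^{4-c})$ solutions for an absolute constant $c>0$. Both of these statements fail if the sphere is replaced by a paraboloid.
\end{abstract}

\maketitle

\section{Introduction}

In 2014, Herdade and Vu \cite{HV} studied a relative of P\'olya's random walk whose $n$ steps are different unit vectors, each taken with a random sign. They found the extremal exponent of the return probability in every dimension $d\ge4$. For $d=3$ they reduced the expected bound $n^{-9/2+o(1)}$ to a question about walks of only three steps.

\begin{conjecture}[{\cite[Conjecture 4.1]{HV}}]\label{conj}
If $V$ consists of $n$ unit vectors in $\R^3$ and every plane contains $n^{o(1)}$ of them, then $|V+V+V|\ge n^{5/2-o(1)}$.
\end{conjecture}

One can approach this by counting coincidences. For a set $V$ of $n$ vectors, define the additive energies
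$$E_j(V):=\#\{(v_1,\dots,v_{2j})\in V^{2j}: v_1+\dots+v_j=v_{j+1}+\dots+v_{2j}\}.$$
The Cauchy--Schwarz inequality gives $|V+V+V|\ge n^6/E_3(V)$.

The case of two steps is now understood. Throughout, $\Sigma$ denotes either the unit sphere or the paraboloid $x_3=x_1^2+x_2^2$ in $\R^3$. The following bound was proved for the paraboloid by Bourgain and Demeter \cite{BD}, who asked whether it holds on the sphere. Jing and Wu \cite{JW} recently showed that it does.

\begin{theorem}\label{JW}
For every $\eps>0$, any set $V$ of $n$ points of $\Sigma$ has $E_2(V)=O_\eps(n^{2+\eps})$.
\end{theorem}

Three steps are understood in the plane, where Cushman, Demeter and Wu \cite{CDW} proved $E_3(V)\le n^{3+o(1)}$ on any strictly convex curve. Less is known in space. Theorem \ref{JW} gives
$$E_3(V)\le n^2E_2(V)\le n^{4+o(1)},$$
and the exponent $4$ is attained on the paraboloid. For lattice points on a sphere, where the divisor bound keeps the plane sections small, incidence geometry yields the exponent $11/3$; see Benatar and Maffucci \cite{BM} and Mudgal \cite{Mudgal}. This corresponds to the exponent $7/3$ for the triple sumset.

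Our first result settles Conjecture \ref{conj} in a stronger form.

\begin{theorem}\label{main1}
Let $V$ be a set of $n$ points of $\Sigma$, with at most $k$ on any plane. Then, for every $\eps>0$,
$$E_3(V)=O_\eps\big(k\,n^{7/2+\eps}\big).$$
In particular, Conjecture \ref{conj} is true.
\end{theorem}

On the paraboloid this is sharp for $k$ of order $\sqrt n$. The sphere behaves differently: there the exponent $4$ can be beaten with no hypothesis on plane sections.

\begin{theorem}\label{main2}
There is an absolute constant $c>0$ such that every set $V$ of $n$ unit vectors in $\R^3$ satisfies
\begin{itemize}
\item $|V+V+V|\ge n^{2+\frac1{62}-o(1)}$;
\item $E_3(V)=O(n^{4-c})$.
\end{itemize}
\end{theorem}

As far as we know, these are the first bounds for arbitrary subsets of the sphere that pass the exponents $2$ and $4$. A planar analogue is the recent power saving for unit distances \cite{OpenAI}, which separates the circle from the parabola. We do not use that result.

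The main difficulty in Theorem \ref{main1} is that $V$ may cluster at many unrelated scales, so we cannot afford any loss that depends on the distances between its points. We compare square functions at different scales, as in the high--low method of Guth, Maldague and Wang \cite{GMW}. Our local estimate is a discrete version of the nonlinear Loomis--Whitney inequality \cite{BCW,KS}, and the passage from three sets to one follows the broad--narrow scheme of Bourgain and Guth \cite{BG}.

Three further devices remove the dependence on the distances. We weight the square functions so that their variance obeys the same bound at every scale. We stop refining only when \emph{two} of three square functions are large. Finally, in place of parabolic rescaling, we repeatedly apply the normalization of Barthe \cite{Barthe} and Forster \cite{Forster}.

Section \ref{lemmas} contains the lemmas, and Section \ref{proofs} the proofs of the theorems and examples. Section \ref{open} describes what remains open. We write $X\ll Y$ for $X=O(Y)$, and $e(t):=e^{2\pi it}$.

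\section{The main lemmas}\label{lemmas}

Besides Theorem \ref{JW}, we quote three standard results. The first is Matou\v sek's partition theorem \cite{Mat}.

\begin{theorem}\label{partition}
Let $2\le s<n$ be integers. Any set of $n$ points in the plane can be split into parts $\tau$ with $s\le|\tau|<2s$, so that for every closed half-plane only $O(\sqrt{n/s})$ parts have points both inside and outside it.
\end{theorem}

The first incidence bound below goes back to \cite{SST} (see \cite{CEGSW}), and the second is due to Aronov and Sharir \cite{AS}.

\begin{theorem}\label{circles}
The number of incidences between $m$ points and $N$ distinct circles in the plane is $O(m^{2/3}N^{2/3}+m+N)$ if the circles are congruent. In general it is
$$O_\eps\big(m^{2/3}N^{2/3}+m^{6/11+\eps}N^{9/11}+m+N\big).$$
\end{theorem}

The third combines the Balog--Szemer\'edi--Gowers theorem with Pl\"unnecke's inequality \cite[Chapters 2 and 6]{TV}.

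\begin{theorem}\label{BSG}
Let $Y$ be a finite subset of an abelian group with $E_2(Y)\ge|Y|^3/K$, where $K\ge2$. Then some $Y'\subset Y$ has $|Y'|\ge K^{-O(1)}|Y|$ and $|Y'+Y'+Y'|\le K^{O(1)}|Y|$.
\end{theorem}

We now come to our main tool. A set is \emph{$k$-Sidon} if every nonzero vector has at most $k$ representations as a difference of two of its elements. Three finite sets $V_1,V_2,V_3\subset\R^3$ are \emph{transversal} if there are unit vectors $u_1,u_2,u_3$ with $|\det(u_1,u_2,u_3)|\ge1/3$ and
\begin{equation}\label{cone}
|\langle v-v',u_i\rangle|\le\tfrac1{100}|v-v'|\qquad\text{for all } v,v'\in V_i .
\end{equation}
Let $E(V_1,V_2,V_3)$ be the number of solutions of $x_1+x_2+x_3=y_1+y_2+y_3$ with $x_i,y_i\in V_i$.

\begin{theorem}\label{trilinear}
Let $k\ge1$ and $n\ge2$, and let $V_1,V_2,V_3$ be transversal $k$-Sidon sets with at most $n$ elements each. Then
$$E(V_1,V_2,V_3)\ll k\,n^{7/2}\log^3n .$$
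\end{theorem}

This is sharp for all $k\le n$, apart from logarithms (Section \ref{lower}). The proof needs some preparation and two lemmas.

We may assume that the sets are nonempty. Take a basis of the $\Q$-span of $V_1\cup V_2\cup V_3$, and move each basis vector to a nearby point of $\Q^3$. This defines an additive map, which preserves all linear relations with integer coefficients. If the displacements are small enough, it creates no new relation with at most six terms, and \eqref{cone} survives with $1/50$ in place of $1/100$. After dilating, and translating each set, we may therefore assume that
$$V_i\subset\Z^3\cap[0,2^J)^3$$
for some $J\ge1$. We have no control on $J$, and no estimate below depends on it.

The singular values $\sigma_1\ge\sigma_2\ge\sigma_3$ of the matrix with rows $u_i$ satisfy $\sum\sigma_i^2=3$ and $\prod\sigma_i\ge1/3$. Hence $\sigma_3\ge2/9$, and $\max_i|\langle s,u_i\rangle|\ge|s|/8$ for all $s\in\R^3$. If $s$ is within distance $\rho$ of each of the three sets $V_i-V_i$, this gives $|s|/8\le\rho+(|s|+\rho)/50$. Thus
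\begin{equation}\label{short}
\max_i\ \operatorname{dist}(s,V_i-V_i)\le\rho\quad\Longrightarrow\quad|s|\le10\rho .
\end{equation}

For $0\le j\le J$, let $\mathcal T_{i,j}$ be the partition of $V_i$ induced by the dyadic cubes of side $2^j$. For $\theta\subset\Z^3$ put $f_\theta(x):=\sum_{v\in\theta}e(v\cdot x)$, and let $F:=f_{V_1}f_{V_2}f_{V_3}$. Then
$$E(V_1,V_2,V_3)=\int_{[0,1)^3}|F|^2 .$$
Define weighted square functions and their mean values by
$$G_{i,j}:=\sum_{\theta\in\mathcal T_{i,j}}|\theta|^{-1/2}|f_\theta|^2,\qquad m_{i,j}:=\sum_{\theta\in\mathcal T_{i,j}}|\theta|^{1/2}.$$
Note that $m_{i,j}\le n$, that $m_{i,J}\le\sqrt n$, and that $G_{i,0}$ is the constant $m_{i,0}$.

Let $\omega$ be the multiple of $(1+|y|)^{-4}$ with integral $1$ on $\R^3$. Put $\omega_j(y):=2^{3j}\omega(2^jy)$ and $H_{i,j}:=G_{i,j}*\omega_j$. Then
\begin{equation}\label{H}
H_{i,j+1}\le64H_{i,j},\qquad H_{i,j}(y)\le(1+2^j|x-y|)^4H_{i,j}(x),\qquad G_{i,j}\ll H_{i,j}.
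\end{equation}
Indeed, a class of $\mathcal T_{i,j+1}$ is a union of at most $8$ classes of $\mathcal T_{i,j}$. So $G_{i,j+1}\le8G_{i,j}$ by Cauchy--Schwarz, and also $\omega_{j+1}\le8\omega_j$. The second inequality follows from the corresponding one for $\omega_j$.

For the third, fix a point $p_\theta$ in each class $\theta\in\mathcal T_{i,j}$, and a Schwartz function $\psi$ with $\widehat\psi=1$ on the ball of radius $2$ about the origin. Convolution with $2^{3j}\psi(2^jy)e(p_\theta\cdot y)$ leaves $f_\theta$ unchanged, and this kernel is $O(\omega_j)$. By Cauchy--Schwarz, $|f_\theta|^2\ll|f_\theta|^2*\omega_j$.

\begin{lemma}\label{local}
For $0\le j\le J$ and every cube $B$ of side $2^{-j}$,
$$\int_B|F|^2\ll n^{3/2}\int_BH_{1,j}H_{2,j}H_{3,j}.$$
\end{lemma}

\begin{proof}
For $\xi\in\R^3$, let $T(\xi)$ be the set of triples $(\theta_1,\theta_2,\theta_3)$ with $\theta_i\in\mathcal T_{i,j}$ and
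$$|p_{\theta_1}+p_{\theta_2}+p_{\theta_3}-\xi|\le7\cdot2^j .$$
We first show that
\begin{equation}\label{LW}
S:=\sum_{T(\xi)}\big(|\theta_1||\theta_2||\theta_3|\big)^{1/2}\ll n^{3/2}.
\end{equation}
By Cauchy--Schwarz in $\theta_1$,
$$S^2\le n\sum\big(|\theta_2||\theta_3||\theta_2'||\theta_3'|\big)^{1/2}\le n\sum|\theta_2||\theta_3'|.$$
Both sums run over the pairs of triples $(\theta_1,\theta_2,\theta_3)$, $(\theta_1,\theta_2',\theta_3')$ in $T(\xi)$ with the same first entry. The second step uses $2ab\le a^2+b^2$ and the symmetry between the two triples.

Fix $\theta_2$ and $\theta_3'$, and suppose that both $\theta_1$ and $\tilde\theta_1$ occur with them. Let $s:=p_{\theta_1}-p_{\tilde\theta_1}\in V_1-V_1$. Subtracting the conditions for the two triples containing $\theta_2$ shows that $s$ is within $14\cdot2^j$ of $V_3-V_3$. The two triples containing $\theta_3'$ show the same for $V_2-V_2$. By \eqref{short}, $|s|\ll2^j$, so there are $O(1)$ choices for $\theta_1$. Each of them leaves $O(1)$ choices for $\theta_3$ and $\theta_2'$. Hence $S^2\ll n|V_2||V_3|$, which proves \eqref{LW}.

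Now fix a Schwartz function $\phi$ with $\widehat\phi$ supported in the unit ball and $|\phi(y)|\ge1$ for $|y|\le2$. Take $x\in B$ and put $\phi_B(y):=\phi(2^j(y-x))$. The Fourier transform of $f_{\theta_1}f_{\theta_2}f_{\theta_3}\phi_B$ vanishes at $\xi$ unless $(\theta_1,\theta_2,\theta_3)\in T(\xi)$. Apply Cauchy--Schwarz at each $\xi$, with the weights in \eqref{LW}, and then Plancherel's theorem. This gives
$$\int_B|F|^2\le\int_{\R^3}|F\phi_B|^2\ll n^{3/2}\int_{\R^3}G_{1,j}G_{2,j}G_{3,j}\,|\phi_B|^2 .$$
By \eqref{H} and the rapid decay of $\phi$, the last integral is $O\big(|B|\prod_iH_{i,j}(x)\big)$. Averaging over $x\in B$ finishes the proof.
\end{proof}

The Sidon property enters only in the next lemma.

\begin{lemma}\label{maximal}
The function $M_i:=\max_j|H_{i,j}-m_{i,j}|$ satisfies
$$\int_{[0,1)^3}M_i^2\ll k\,n\log^3n .$$
\end{lemma}

\begin{proof}
We drop the index $i$ and write $D_j:=G_j-m_j$, so that $H_j-m_j=D_j*\omega_j$. Since $\omega$ is radial and decreasing, $M$ is bounded by the Hardy--Littlewood maximal function of $\max_j|D_j|$. It is thus enough to bound the $L^2$ norm of $\max_j|D_j|$ on the torus.

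We have
$$D_j(x)=\sum_{v\ne v'}w_j(v,v')\,e\big((v-v')\cdot x\big),$$
where $w_j(v,v')=|\theta|^{-1/2}$ if $v$ and $v'$ lie in the same class $\theta\in\mathcal T_j$, and $w_j(v,v')=0$ otherwise. Let $N(v,v')$ be the size of the smallest class containing both points. As $j$ grows, $w_j(v,v')$ starts at $0$, jumps to $N(v,v')^{-1/2}$, and never increases again. Its total variation is therefore at most $2N(v,v')^{-1/2}$.

For fixed $v$, fewer than $t$ points $v'\ne v$ have $N(v,v')\le t$. Consequently
$$\sum_{v'\ne v}\frac1{N(v,v')}\le\sum_{t=2}^n\frac1t\le\log n .$$
By Parseval's identity, the Sidon property and Cauchy--Schwarz, any increasing sequence $j_0<j_1<\cdots$ satisfies
\begin{equation}\label{variation}
\sum_t\|D_{j_{t+1}}-D_{j_t}\|_2^2\le k\sum_{v\ne v'}\sum_t|w_{j_{t+1}}(v,v')-w_{j_t}(v,v')|^2\le4kn\log n .
\end{equation}

We finish with the Rademacher--Menshov argument. The function $D_j$ depends only on the partition $\mathcal T_j$, which changes fewer than $n$ times. List the resulting functions in order as $D^{(0)}=0,D^{(1)},\dots,D^{(2^a)}$, where $2^a\le2n$, repeating the last one if necessary. For a dyadic interval $I=[t,t']\subset[0,2^a]$ with integer endpoints, put $D_I:=D^{(t')}-D^{(t)}$.

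Each $D^{(t)}$ is a sum of at most $a+1$ of the $D_I$, so $\max_t|D^{(t)}|^2\le(a+1)\sum_I|D_I|^2$. Applying \eqref{variation} to each of the $a+1$ possible lengths of $I$, we get
$$\big\|\max_j|D_j|\big\|_2^2\le4(a+1)^2kn\log n .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{trilinear}]
Let $B\subset[0,1)^3$ be a dyadic cube of side $2^{-j}$, with $j\le J$. Call an index $i\in\{1,2,3\}$ \emph{high} on $B$ if $H_{i,j}>2m_{i,j}$ throughout $B$, and \emph{low} otherwise.
\begin{itemize}
\item If $i$ is high, then $H_{i,j}\le2M_i$ on $B$.
\item If $i$ is low, then \eqref{H} gives $H_{i,j}\ll m_{i,j}\le n$ on $B$, and also $H_{i,j+1}\ll n$ on $B$ when $j<J$.
\end{itemize}

All indices are low on the unit cube. Subdivide it dyadically, and stop at a cube as soon as at least two indices are high on it, or its side is $2^{-J}$. The stopping cubes partition $[0,1)^3$. We claim that on a stopping cube $B$ of side $2^{-j}$,
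\begin{equation}\label{stop}
H_{1,j}H_{2,j}H_{3,j}\ll n\,(n+M_1^2+M_2^2+M_3^2).
\end{equation}

If exactly two indices are high on $B$, their factors are $O(M_i)$ and the third factor is $O(n)$. If all three are high, we use that some index is low on the parent of $B$. Its factor is $O(n)$, and the other two are $O(M_i)$. If at most one index is high, then $j=J$. Two of the factors are then $O(\sqrt n)$, and the remaining one is at most $\sqrt n+M_i$. So \eqref{stop} holds in every case.

Sum Lemma \ref{local} over the stopping cubes and use \eqref{stop} and Lemma \ref{maximal}:
$$\int_{[0,1)^3}|F|^2\ll n^{5/2}\Big(n+\sum_i\int_{[0,1)^3}M_i^2\Big)\ll k\,n^{7/2}\log^3n .\qedhere$$
\end{proof}

Our last lemma finds transversal sets on $\Sigma$. For $v\in\Sigma$ define a normal vector by $\nu(v):=v$ on the sphere, and $\nu(v):=(-2v_1,-2v_2,1)$ on the paraboloid. In both cases $|\nu(v)|\ge1$ and
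\begin{equation}\label{chord}
\langle v-v',\nu(v)+\nu(v')\rangle=0\qquad\text{for all }v,v'\in\Sigma .
\end{equation}
For $s\ne0$, each of the sets $\{v\in\Sigma:v-s\in\Sigma\}$ and $\{v\in\Sigma:\langle\nu(v),s\rangle=0\}$ is contained in a plane. So a subset of $\Sigma$ with at most $k$ points on any plane is $k$-Sidon, and at most $k$ of its normals lie in any plane through the origin.

\begin{lemma}\label{cells}
Let $W\subset\Sigma$ be a finite set with at most $k$ points on any plane, and suppose that $|W|>3k$. Then there are $O(1)$ vectors $b$ with the following property. Split $W$ into \emph{cells} according to which of the inequalities $\langle\nu(v),b\rangle\ge0$ hold. Any family of cells covering more than $\frac{26}{27}|W|$ points contains three cells that become transversal under an invertible linear map.
\end{lemma}

\begin{proof}
Following Barthe \cite{Barthe} and Forster \cite{Forster}, we minimize
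$$\Phi(A):=\sum_{v\in W}\log|A\nu(v)|$$
over $A\in SL_3(\R)$. By compactness there is $c_W>0$ such that, for each unit vector $w$, at least $|W|-k$ points of $W$ satisfy $|\langle\nu(v),w\rangle|\ge c_W$. Taking for $w$ a top right singular vector of $A$, we get $|A\nu(v)|\ge c_W\|A\|$ for these points. For all points we have $|A\nu(v)|\ge\|A\|^{-2}$. Hence
$$\Phi(A)\ge(|W|-3k)\log\|A\|-O_W(1),$$
and the minimum is attained.

Let $A$ be a minimizer and put $\hat v:=A\nu(v)/|A\nu(v)|$. Differentiating $\Phi(e^{tX}A)$ at $t=0$ gives $\sum_v\langle X\hat v,\hat v\rangle=0$ for every traceless matrix $X$. So the average of $\hat v\hat v^{T}$ over $W$ is $I/3$. By the Cauchy--Binet formula, independent uniform points $v_1,v_2,v_3\in W$ satisfy
\begin{equation}\label{det}
\E\det(\hat v_1,\hat v_2,\hat v_3)^2=3!\,\det(I/3)=2/9 .
\end{equation}

Take $b=A^Tw$, where $w$ runs over a fixed $\frac1{200}$-net of the unit sphere. Two unit vectors at distance more than $1/100$ are strictly separated by one of the planes $w^\perp$. Hence $|\hat v-\hat v'|\le1/100$ whenever $v$ and $v'$ are in the same cell.

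Let $W'$ be a union of cells with $|W'|>\frac{26}{27}|W|$. Three random points of $W$ fail to lie in $W'$ with probability less than $1/9$. By \eqref{det}, some $v_1,v_2,v_3\in W'$ have $|\det(\hat v_1,\hat v_2,\hat v_3)|\ge1/3$. Put $u_i:=\hat v_i$, and let $C_i$ be the cell of $v_i$.

For $v,v'\in C_i$, the vector $A\nu(v)+A\nu(v')$ is a positive multiple of a point $z$ on the segment $[\hat v,\hat v']$, and $|z-u_i|\le1/100$. By \eqref{chord}, $z$ is orthogonal to $(A^T)^{-1}(v-v')$. Thus the sets $(A^T)^{-1}C_i$ satisfy \eqref{cone}.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{proofs}

\subsection{Few points on a plane: the energy}

We prove Theorem \ref{main1}. Integrals are now taken over the dual of the additive group generated by $V$, with its Haar probability measure. For $W\subset V$ put $f_W(\chi):=\sum_{v\in W}\chi(v)$. Then $E_3(W)=\int|f_W|^6$ and $E(W_1,W_2,W_3)=\int|f_{W_1}f_{W_2}f_{W_3}|^2$.

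On the sphere, rotate $V$ so that it avoids the equator, and treat the two hemispheres separately. This costs a constant factor. So we may assume that the third coordinate of $\nu(v)$ is positive on $V$. The map $v\mapsto(\nu_1/\nu_3,\nu_2/\nu_3)$ then identifies $V$ with a planar set, and each inequality $\langle\nu(v),b\rangle\ge0$ defines a closed half-plane or is trivial.

Fix $k$ and $0<\eps<1/2$. We show by induction on $n$ that
$$E_3(V)\le Kkn^{7/2+\eps},$$
where $K$ depends only on $\eps$. Let $L\ge8$ be a large constant, to be chosen in terms of $\eps$. If $n\le3kL$, then Theorem \ref{JW} gives
$$E_3(V)\le n^2E_2(V)\ll n^{9/2}\le3Lkn^{7/2},$$
which suffices. So assume that $n>3kL$.

We decompose $V$ in two ways. First, Theorem \ref{partition} with $s=\lceil n/L\rceil$ gives at most $L$ parts $\tau$ with $n/L\le|\tau|\le4n/L$. Each inequality $\langle\nu(v),b\rangle\ge0$ splits only $O(\sqrt L)$ of them.

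Second, we build a tree of subsets with root $V$. A node with fewer than $n/L$ points is a leaf. To any other node $W$ we apply Lemma \ref{cells}; its children are all the unions of its cells that have at most $\frac{26}{27}|W|$ points. The tree has depth $O(\log L)$ and $O_L(1)$ nodes.

Put two points of $V$ in the same \emph{atom} if they lie in the same part $\tau$ and satisfy the same inequalities among all those used in the tree. There are $N=O_L(1)$ atoms. Every part, node and cell is a union of atoms. Let $\mathcal B$ be the set of triples of atoms that become transversal under some invertible linear map. We claim that, pointwise,
\begin{equation}\label{broad}
|f_V|^6\ll N^6\sum_{(\alpha_1,\alpha_2,\alpha_3)\in\mathcal B}|f_{\alpha_1}f_{\alpha_2}f_{\alpha_3}|^2+(\sqrt L\log L)^5\sum_\tau|f_\tau|^6 .
\end{equation}

Fix $\chi$, and call an atom $\alpha$ \emph{significant} if $|f_\alpha(\chi)|\ge|f_V(\chi)|/(2N)$. If three significant atoms form a triple in $\mathcal B$, then \eqref{broad} is clear. Suppose that they never do.

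Let $W$ be a non-leaf node containing all significant atoms, for instance the root. Subsets of transversal sets are transversal. So, by Lemma \ref{cells}, the cells of $W$ that contain a significant atom cover at most $\frac{26}{27}|W|$ points, and their union is a child of $W$. Continuing down the tree, we reach a leaf $W^*$ that contains all significant atoms.

Membership of $W^*$ is decided by the $O(\log L)$ inequalities attached to its ancestors. No part $\tau$ is contained in $W^*$, because $|\tau|>|W^*|$. Hence every part that meets $W^*$ is split by one of these inequalities, and there are only $O(\sqrt L\log L)$ such parts. The other parts consist of atoms that are not significant, so together they contribute at most $|f_V(\chi)|/2$ to $f_V(\chi)$. Therefore
$$|f_V(\chi)|\le2\sum_{\tau\cap W^*\ne\emptyset}|f_\tau(\chi)|,$$
and H\"older's inequality gives \eqref{broad}.

Now integrate \eqref{broad}. Energies and the Sidon property are invariant under invertible linear maps, so Theorem \ref{trilinear} applies to every triple in $\mathcal B$. The induction hypothesis applies to every part $\tau$. We obtain
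\begin{align*}
E_3(V)&\le C_L\,kn^{7/2}\log^3n+CL^{5/2}(\log L)^5\cdot L\cdot Kk\,(4n/L)^{7/2+\eps}\\
&\le C_L\,kn^{7/2}\log^3n+4^4CL^{-\eps}(\log L)^5\cdot Kkn^{7/2+\eps},
\end{align*}
where $C$ is absolute. Choose $L$ so that $4^4CL^{-\eps}(\log L)^5\le1/2$, and then take $K$ large in terms of $L$ and $\eps$. This closes the induction and proves Theorem \ref{main1}.

\subsection{Arbitrary unit vectors: the sumset}\label{sumset}

Fix $0<\delta<1/62$ and a small $\gamma>0$. Suppose that for arbitrarily large $n$ there is a set $V$ of $n$ unit vectors with $|V+V+V|\le n^{2+\delta}$. Put $Y:=V+V$ and $Z:=V+V+V$. By Theorem \ref{JW}, $n^{2-o(1)}\le|Y|\le n^2$.

By Theorem \ref{main1}, some circle contains $k\ge n^{1/2-\delta-o(1)}$ points of $V$. Rotate so that this circle is horizontal, at height $a$. For $X\subset\R^3$, write $X_t$ for the slice of $X$ at height $t$, regarded as a planar set.

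We first show that one rich circle forces many parallel rich circles. Translating our circle by the points of $Y_u$ gives $|Y_u|$ congruent circles, each containing at least $k$ points of $Z_{u+a}$. As $k\to\infty$, the first bound of Theorem \ref{circles} yields
$$|Z_{u+a}|\gg\min\big(k^{3/2}|Y_u|^{1/2},\ k|Y_u|\big).$$
Call a height $u$ \emph{thin} if $|Y_u|\le k^3n^{-2\delta-2\gamma}$, and \emph{thick} otherwise. For thin $u$ we get $|Z_{u+a}|\gg n^{\delta+\gamma}|Y_u|$. So only $O(n^{2-\gamma})$ points of $Y$ lie at thin heights. By Cauchy--Schwarz and Theorem \ref{JW}, the number of pairs in $V^2$ whose sum lies at a thin height is
$$O\big((n^{2-\gamma}E_2(V))^{1/2}\big)=o(n^2).$$

Hence there is $v'\in V$ such that $v+v'$ lies at a thick height for at least half of the points $v\in V$. The number of thick heights is at most
$$n^{2+2\delta+2\gamma}k^{-3}\le n^{1/2+5\delta+2\gamma+o(1)},$$
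so half of $V$ is covered by this many horizontal planes. Discard the slices that have less than half the average size, and pigeonhole dyadically. We find a number $h\le n$ and a set $T$ of heights, all nonnegative or all nonpositive, such that
\begin{equation}\label{h}
|V_t|\ge h\ \text{ for } t\in T,\qquad h|T|\ge n^{1-o(1)},\qquad h\ge n^{1/2-5\delta-2\gamma-o(1)}.
\end{equation}

Now we use the feature that separates the sphere from the paraboloid: these parallel sections have different radii. Fix a height $w$. For $t\in T$ and $y\in Y_{w-t}$, the circle with center $y$ and radius $\sqrt{1-t^2}$ contains $y+V_t$, and so contains at least $h$ points of $Z_w$. These circles are distinct. Their number is
$$N_w:=\sum_{t\in T}|Y_{w-t}|\le|Y|\le n^2 .$$
The second bound of Theorem \ref{circles} gives
$$|Z_w|\ge n^{-o(1)}\min\big(h^{3/2}N_w^{1/2},\ h^{11/6}N_w^{1/3},\ hN_w\big)\ge n^{-4/3-o(1)}h^{11/6}N_w ,$$
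where the last step uses $N_w\le n^2$ and $h\le n$. Since $\sum_wN_w=|T||Y|$, summing over $w$ and using \eqref{h} we obtain
$$n^{2+\delta}\ge|Z|\ge n^{5/3-o(1)}h^{5/6}\ge n^{\frac{25}{12}-\frac{25}6\delta-\frac53\gamma-o(1)} .$$
Thus $\frac{31}6\delta\ge\frac1{12}-\frac53\gamma$. For small $\gamma$ this contradicts $\delta<1/62$, and the first part of Theorem \ref{main2} follows.

\subsection{Arbitrary unit vectors: the energy}

Let $\delta>0$ be small and $n$ large in terms of $\delta$, and suppose that $E_3(V)\ge n^{4-\delta}$. Theorem \ref{JW} gives $E_2(V)\le n^{2+\delta}$. By Cauchy--Schwarz,
$$E_4(V)\ge E_3(V)^2/E_2(V)\ge n^{6-3\delta}.$$

Let $Y^{(j)}$ be the set of points that have at least $2^j$ and fewer than $2^{j+1}$ representations as $v+v'$. The function $f_V^2$ is a sum of $O(\log n)$ pieces, with frequencies in the sets $Y^{(j)}$ and positive coefficients. By the triangle inequality in $L^4$, some $j$ satisfies
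$$2^{4j}E_2(Y^{(j)})\ge n^{6-4\delta}.$$
On the other hand, $E_2(Y^{(j)})\le|Y^{(j)}|^3\le(4^{-j}n^{2+\delta})^3$. So $4^j\le n^{7\delta}$, and $E_2(Y^{(j)})\ge n^{6-18\delta}$.

Since $|Y^{(j)}|\le n^2$, Theorem \ref{BSG} provides a set $Y'\subset V+V$ with
$$|Y'|\ge n^{2-O(\delta)},\qquad|Y'+Y'+Y'|\le n^{2+O(\delta)} .$$
For some $v\in V$, the set $V':=V\cap(Y'-v)$ has at least $|Y'|/n\ge n^{1-O(\delta)}$ elements. Then $|V'+V'+V'|\le|V'|^{2+O(\delta)}$. If $\delta$ is a small enough absolute constant, this contradicts the first part of Theorem \ref{main2}. The proof of that theorem is complete.

\subsection{Lower bounds}\label{lower}

Let $n=N^2$ and $V=\{(a,b,a^2+b^2):1\le a,b\le N\}$, with $a,b$ integers. No plane contains more than $2N$ of these points, and $|V+V+V|\ll N^4$. So $E_3(V)\gg n^4$. This shows that Theorem \ref{main1} is sharp on the paraboloid when $k=2\sqrt n$, and that both parts of Theorem \ref{main2} fail there.

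Next we show that Theorem \ref{trilinear} is sharp up to logarithms. Let $n=N^2$ and $\log n\le k\le n$, and put $\ell:=\lceil(n/k)^{1/3}\rceil$. In the coordinate plane $x_i=0$, take an $N\times N$ square grid of integer points with spacing $1000\ell$. Form $V_i$ by adding to each grid point an independent uniform element of $\{1,\dots,\ell\}^3$. The three sets are transversal, with $u_i$ the coordinate vectors.

A nonzero difference in $V_i$ determines the difference of the two underlying grid points. It can therefore arise from at most $n$ pairs, each with probability at most $\ell^{-3}\le k/n$. These pairs split into two matchings, and the events within a matching are independent. By Chernoff's inequality and a union bound over the $O(n^2)$ possible differences, the $V_i$ are $O(k)$-Sidon with positive probability. Finally $|V_1+V_2+V_3|\ll(N\ell)^3\ll n^{5/2}/k$, so $E(V_1,V_2,V_3)\gg kn^{7/2}$.

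\section{Remaining problems in incidence geometry}\label{open}

Herdade and Vu suggested that the exponent $5/2$ in Conjecture \ref{conj} might even be replaced by $3$. We have not proved this. The last example shows that transversality and the Sidon property alone cannot give more than $5/2$, so further progress must use more of the geometry of the sphere.

They also proposed to derive Conjecture \ref{conj} from an incidence bound for points and unit spheres \cite[Conjecture 4.2]{HV}. Our argument bypasses that statement and leaves it open. The Fourier analysis in Section \ref{lemmas} needs every sphere to carry a translate of the same set of points.

Finally, we do not know whether the hypothesis on plane sections is needed at all.

\begin{conjecture}
Every set $V$ of $n$ unit vectors in $\R^3$ satisfies $|V+V+V|\ge n^{5/2-o(1)}$.
\end{conjecture}

Better incidence bounds for circles would give partial progress. If the term $m^{6/11+\eps}N^{9/11}$ could be removed from Theorem \ref{circles}, the argument of Section \ref{sumset} would give $|Z|\ge n^{2-o(1)}h^{1/2}$. This would replace $1/62$ by $1/14$ in Theorem \ref{main2}.

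\end{document}
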